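\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{egc}{Edge growth condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}

\begin{document}
\title{A sharp growth condition for infinite true trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a condition under which an infinite plane tree is, up to a homeomorphism of the plane, the preimage of $[-1,1]$ under an entire function with critical values $\pm1$ and no finite asymptotic values. The condition is the divergence of one series formed from edge counts. It allows unbounded valence, infinitely many complementary components and arbitrarily long finite branches, all of which are excluded in a theorem of Cui. It also covers trees to which the Nevanlinna--Wittich criterion does not apply. For every pair of growth rates for which the series converges, subject to a natural monotonicity, we construct a tree of at most that growth which cannot be realized.
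\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Shabat entire function} we mean a transcendental entire function $f$ with critical values $\pm1$ and without finite asymptotic values. The set $T_f=f^{-1}([-1,1])$ is then an infinite tree, with vertices at the preimages of $\pm1$. A plane tree $T$ \emph{has a true form} if a homeomorphism of the plane carries it, together with its vertices, onto some $T_f$. Finite trees are always realized in this way by polynomials, as part of Grothendieck's theory of dessins d'enfants \cite{SZ}. For infinite trees there is an obstruction, the conformal type, which rules out for example the homogeneous tree of valence three.

Unless called finite, our trees and graphs are infinite, connected, and embedded in the plane so that each compact set meets finitely many edges. Edges have length one and $d$ is the resulting distance. We write $\log$ for the logarithm to base $2$, and $x\asymp y$ if $x/y$ stays between two positive constants.

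The \emph{kernel} $\mathcal K(T)$ is the union of the bi-infinite paths of $T$, or a semi-infinite path if there are none. Cui \cite{Cui} proved that $T$ has a true form under the \emph{topological uniformness condition} (TUC), which has three parts:
\begin{itemize}
\item[$(T1)$] the valence is bounded;
\item[$(T2)$] $\C\setminus T$ has finitely many components;
\item[$(T3)$] the distance to $\mathcal K(T)$ is bounded on $T$.
\end{itemize}

Two older results bear on the question. The criterion of Doyle and Merenkov \cite{Doy,Mer}, on which Cui's proof rests, turns it into the problem of deciding whether an auxiliary graph is recurrent. The criterion of Nevanlinna and Wittich \cite[Chapter VII]{Wit} is explicit. It gives a true form if $\sum 1/s(n)=\infty$, where $s(n)$ is the number of vertices in the ball of radius $n$ in the Speiser graph of $T$. This permits growth like $n\log n$, but not like $n(\log n)^{1+\varepsilon}$. Other work goes in different directions. Bishop's folding \cite{Bis} realizes a tree after new branches have been added to it. Ivrii, Lin, Rohde and Sygal \cite{ILRS} determine limit shapes of finite true trees. Eremenko \cite{Ere} obtains parabolicity from symmetry for a class of real meromorphic functions.

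We replace all three parts of the TUC by one condition, which counts the edges of the finite branches separately from the others.

\begin{definition}[Core]
A \emph{core} of $T$ is a subtree $K$, with a root vertex $o$, such that all components of $T\setminus K$ are bounded. These components are called \emph{branches}.
\end{definition}

By K\"onig's lemma the kernel is a core; if it is a semi-infinite path, we root it at its endpoint. Any larger subtree, including $T$ itself, is also a core.

\begin{definition}[Counting functions]\label{count}
Given a core $K$, let $M(n)$ be the number of edges of $K$ contained in the closed ball of radius $n$ about $o$. Let $N(n)$ be $M(n)$ plus the number of edges in the branches attached at vertices $v\in K$ with $d(o,v)<n$.
\end{definition}

\begin{egc}[EGC]
The tree $T$ has a core for which
\begin{equation}\label{egc}
\sum_{n=1}^{\infty}\frac{1}{M(n)\,\log^2\bigl(2N(n)/M(n)\bigr)}=\infty .
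\end{equation}
\end{egc}

\begin{theorem}[True forms from edge counts]\label{main}
Every tree satisfying the EGC has a true form.
\end{theorem}

Nothing is assumed about valences, about the shapes and positions of the branches, or about the regularity of $M$ and $N$. The TUC implies $N(n)=O(n)$ for the kernel, so Cui's theorem is a special case. Under $(T2)$ alone the kernel has $M(n)\asymp n$, and it is enough that
\[
N(n)=O\bigl(n\exp(C\sqrt{\log n}\,)\bigr).
\]
The bounds $M(n)=O(n(\log n)^{1/3})$ and $N(n)=O(n\exp((\log n)^{1/3}))$ are also enough, and they let $(T1)$, $(T2)$ and $(T3)$ fail simultaneously.

Our second result shows that the series in \eqref{egc} cannot be improved.

\begin{theorem}[Sharpness]\label{sharp}
Let $n\le P(n)\le Q(n)$, where $P(n)/n$ and $Q(n)$ are non-decreasing. The following are equivalent:
\begin{itemize}
\item[(a)] every tree having a core with $M=O(P)$ and $N=O(Q)$ has a true form;
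\item[(b)] $\displaystyle\sum_{n=1}^\infty \frac{1}{P(n)\log^2(2Q(n)/P(n))}=\infty$.
\end{itemize}
If {\rm(b)} fails, there is a counterexample to {\rm(a)} with $M\le P$. It can be chosen with valence at most three or, alternatively, within distance one of its core.
\end{theorem}

The counting functions of a kernel always have the properties required of $P$ and $Q$. For some natural families the EGC decides the question for each individual tree.

\begin{corollary}\label{comb}
Let $h:[0,\infty)\to[1,\infty)$ be concave and non-decreasing. Let $T$ be obtained from a semi-infinite path $v_1v_2\dots$ by attaching at each $v_n$, $n\ge2$, always on the left, an arbitrary finite tree with $\beta_n$ edges, where $1+\beta_n\asymp 2^{h(\log n)}$. Then $T$ has a true form if and only if $\int_0^\infty h(t)^{-2}dt=\infty$.
\end{corollary}

For instance, if $\beta_n\asymp\exp((\log n)^\gamma)$ with $0<\gamma\le1$, then a true form exists exactly when $\gamma\le 1/2$. Neither the TUC nor the Nevanlinna--Wittich condition holds for any of these trees.

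The method also bounds the growth of the function. In particular, trees satisfying the TUC give functions of finite order (Corollary \ref{tucorder}). We do not obtain a characterization of all trees with a true form: Proposition \ref{balanced} provides such trees with $N(n)\asymp n^p$ for the kernel, for any $p\geq1$.

\medskip
\noindent\emph{Idea of proof.} We glue a half-plane into each complementary component of $T$ and estimate Dirichlet integrals by Douglas integrals of boundary values. A cut-off function at distance $2^j$ along the core has its energy spread over about $\log(2N/M)$ dyadic scales. Different cut-offs can overlap heavily in scale, and we control the overlap with the Hardy--Littlewood maximal theorem. For the converse we put all branches on one side and construct a spiralling angle function of finite energy.

That asymmetry can force hyperbolic type is a classical idea; see Volkovyskii \cite{Vol} and Pfluger and Sutter \cite{PS}. The closest analogue of Corollary \ref{comb} is the type problem for a half-strip whose sides are sewn by a homeomorphism \cite{Vol,Jen,Oik,Vai}. Measuring the shear of a sewing by its square, and iterating the sewing map, are ideas from that theory.

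\medskip
\noindent\emph{Structure of the article.} Section 2 sets up the surface and two tests for its type. Theorem \ref{main} is proved in Section 3. Section 4 gives a version for Speiser graphs, which contains the Nevanlinna--Wittich criterion for all trees. The examples in Section 5 prove Theorem \ref{sharp} and Corollary \ref{comb}.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The surface of a graph}

Let $G$ be a plane graph. Each face $F$, that is, each component of $\C\setminus G$, has a boundary walk $c_F:\R\to G$. It has unit speed, visits vertices at integer times and keeps $F$ on its left. If $F$ is bounded, with $\ell$ sides, we regard $c_F$ as defined on $\R/\ell\Z$. Together these walks traverse every edge exactly twice.

For each unbounded face, glue a closed upper half-plane $\overline\HH$ to $G$ by means of $c_F$. For each bounded face use the disk $(\overline\HH/\ell\Z)\cup\{i\infty\}$ instead. The gluing is isometric along the edges, and a punctured neighbourhood of each vertex is a flat cone of finite angle. We obtain a Riemann surface $X_G\supset G$, and the pair $(X_G,G)$ is homeomorphic to $(\C,G)$. The surface is \emph{parabolic} if it is conformally the plane, and \emph{hyperbolic} if it is conformally the disk.

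The following reduction is standard; compare \cite{Bis} and \cite[Section 3]{Cui}.

\begin{lemma}\label{reduce}
A tree $T$ has a true form if and only if $X_T$ is parabolic.
\end{lemma}

\begin{proof}
Label the vertices alternately $+1$ and $-1$. On each half-plane put $p(z)=\pm\cos\pi z$, with the sign that matches the labels. These maps agree along $T$ and define a holomorphic function on $X_T$ with $p^{-1}([-1,1])=T$. It is a covering over $\C\setminus\{\pm1\}$, and the components of the preimages of small disks about $\pm1$ are relatively compact. So if $X_T=\C$, then $p$ is a Shabat entire function.

Conversely, a Shabat entire function $f$ maps each face of $T_f$ onto $\C\setminus[-1,1]$ as a universal covering. Hence a branch of $\pi^{-1}\arccos f$ maps the face conformally onto $\HH$, and these maps identify $\C$ with $X_{T_f}$. If $T_f$ is a true form of $T$, then $X_T$ is conformally or anticonformally equivalent to $X_{T_f}$.
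\end{proof}

\subsection{The Douglas integral}

For a locally Lipschitz function $g$ on $\R$ or $\R/\ell\Z$, put
\[
E(g)=\int_0^\infty\!\!\int |g(x+\tau)-g(x)|^2\,dx\,\frac{d\tau}{\tau^2},
\qquad
\widehat g(x+iy)=\int_0^1 g(x+sy)\,ds .
\]
The first expression is a form of the Douglas integral. The second is an averaging extension of Beurling--Ahlfors type, and it is locally Lipschitz up to the boundary. We have
\[
\widehat g_x=\frac{g(x+y)-g(x)}{y},\qquad
\widehat g_y=\int_0^1\frac{g(x+y)-g(x+sy)}{y}\,ds .
\]
Thus $\iint \widehat g_x^{\,2}=E(g)$ and, by the Cauchy--Schwarz inequality, $\iint \widehat g_y^{\,2}\le E(g)\int_0^1(1-s)\,ds$. Writing $D$ for the Dirichlet integral, we get
\begin{equation}\label{ext}
D(\widehat g)\le \tfrac32E(g).
\end{equation}
For a function $u$ on $G$ we set $E_G(u)=\sum_F E(u\circ c_F)$.

\subsection{Two tests for the type}

Both tests are forms of the length--area principle.

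\begin{lemma}\label{par}
Every compactly supported Lipschitz function $u:G\to[0,1]$ has a continuous extension $U$ to $X_G$ which is locally Lipschitz off a discrete set, tends to $0$ at infinity, and satisfies $D(U)\le\frac32E_G(u)$. If $E_G(u)$ can be made arbitrarily small with $u=1$ on a fixed non-degenerate arc, then $X_G$ is parabolic.
\end{lemma}

\begin{proof}
On the piece belonging to $F$ let $U=\widehat g$, where $g=u\circ c_F$. It vanishes on all but finitely many pieces. On a disk it extends continuously to $i\infty$ by the mean value of $g$. On a half-plane, $g$ is supported in an interval $[-R,R]$. There $\widehat g(x+iy)\le 2R/y$, and $\widehat g(x+iy)=0$ unless $-R-y\le x\le R$. So $\{U\ge\varepsilon\}$ is compact for every $\varepsilon>0$, and \eqref{ext} gives the first assertion. The second follows because a non-degenerate continuum in the unit disk has positive capacity relative to the disk.
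\end{proof}

\begin{lemma}\label{hyp}
Let $T$ be a tree, $F_0$ one of its faces, and $\theta:T\to\R$ locally Lipschitz. Let $\chi$ be a Lipschitz function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $g_{F_0}=\theta\circ c_{F_0}+\chi$, and $g_F=\theta\circ c_F$ for $F\ne F_0$. If $\sum_F E(g_F)<\infty$, then $X_T$ is hyperbolic.
\end{lemma}

\begin{proof}
The maps $\exp(2\pi i\,\widehat{g_F})$ have boundary values $\exp(2\pi i\theta)$, except on one side of the edge $e=c_{F_0}([-1,0])$. They define a continuous map $W$ from $X_T$ slit along $e$ to the unit circle, and $D(W)<\infty$ by \eqref{ext}. On a circuit of the slit the increments of $\theta$ cancel, so $W$ has winding number $\pm1$.

If $X_T=\C$, then $W$ has winding number $\pm1$ on all large circles. Hence $\int_{|z|=r}|\nabla W|^2|dz|\ge 2\pi/r$ for almost all large $r$, which contradicts $D(W)<\infty$.
\end{proof}

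\subsection{The maximal function}

For $\xi\in L^2(\R)$ let $\xi^*(t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}|\xi|$. We use two classical facts \cite[Chapters I and III]{Ste}:
\begin{equation}\label{max}
\|\xi^*\|_2\le C\|\xi\|_2,\qquad
\int|\xi(s)|\,\mu(s-t)\,ds\le\|\mu\|_1\,\xi^*(t).
\end{equation}
Here $\mu\ge0$ is any even integrable function that is non-increasing on $[0,\infty)$.

\subsection{The series}\label{series}

On $\{0<x\le y\}$ the function $x\log^2(2y/x)$ is comparable to $x(2+\ln(y/x))^2$, which is homogeneous of degree one and non-decreasing in each variable. This has two consequences for non-decreasing positive sequences $M\le N$ and $P\le Q$. First, if $M=O(P)$ and $N=O(Q)$, then divergence of the series for $(P,Q)$ implies \eqref{egc}. Second, by Cauchy condensation, \eqref{egc} is equivalent to
\begin{equation}\label{dyadic}
\sum_{j=0}^\infty\frac{2^j}{M(2^j)\log^2\bigl(2N(2^j)/M(2^j)\bigr)}=\infty .
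\end{equation}

\section{EGC implies parabolicity}

We prove the main estimate in a form general enough for Sections 4 and 5.

\subsection{Construction of test functions}

\begin{definition}[Height function]\label{height}
A \emph{height function} on a plane graph $G$ is a continuous function $\lambda:G\to[0,\infty)$ that is linear on edges, vanishes somewhere, tends to infinity at infinity, and has the following property. There are $A\geq1$ and $\alpha\in(0,1]$ such that $\lambda_r=\min\{\lambda,r\}$ satisfies
\begin{equation}\label{holder}
|\lambda_r(c_F(x))-\lambda_r(c_F(y))|\le A\,r^{1-\alpha}|x-y|^\alpha
\end{equation}
for all faces $F$, all $x,y\in\R$ and all $r\ge1$. We put $M(r)=\int_G|\lambda_r'|$ and let $N(r)$ be the length of $\{\lambda<r\}$.
\end{definition}

Note that $M(r)\ge r$. If $\lambda$ is $1$-Lipschitz, then \eqref{holder} holds with $A=\alpha=1$.

\begin{theorem}\label{est}
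Let $\lambda$ be a height function on $G$, and put
\[
\kappa_j=\frac{M(2^j)}{2^j},\qquad
h_j=1+\log^+\frac{N(2^j)}{M(2^j)},\qquad
S_J=\sum_{j=1}^J\frac1{\kappa_jh_j^2}.
\]
For every $J\ge1$ there is a Lipschitz function $u:G\to[0,1]$ with $u=1$ on $\{\lambda\le1\}$, $u=0$ on $\{\lambda\ge2^J\}$ and $E_G(u)\le C/S_J$. The constant depends only on $A$ and $\alpha$.
\end{theorem}

\begin{proof}
For $1\le j\le J$ let $u_j=\min\{1,(2-2^{1-j}\lambda)^+\}$, and write
\[
\Delta_{j,F}(x,\tau)=|u_j(c_F(x+\tau))-u_j(c_F(x))| .
\]
Since $u_j$ is a $2^{1-j}$-Lipschitz function of $\lambda_{2^j}$, we have
\[
\Delta_{j,F}(x,\tau)\le\min\{1,\,2A(2^{-j}\tau)^\alpha\},\qquad
\int_G|u_j'|\le2\kappa_j .
\]
Also $\int_Gu_j\le N(2^j)\le\kappa_j2^{j+h_j}$. Every edge is traversed twice, so
\[
\sum_F\int\Delta_{j,F}(x,\tau)\,dx
\le\min\Bigl\{2\tau\int_G|u_j'|,\ 4\int_Gu_j\Bigr\}
\le4\kappa_j\min\{\tau,2^{j+h_j}\}.
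\]
For $s\in\R$ define
\[
f_j(s)=\Bigl(2^{-s}\sum_F\int\Delta_{j,F}(x,2^s)^2\,dx\Bigr)^{1/2}.
\]
Multiplying the uniform bound by the integral bound gives
\begin{equation}\label{profile}
f_j(s)\le C\sqrt{\kappa_j}\;2^{-\frac\alpha2\operatorname{dist}(s,\,[j,\,j+h_j])}.
\end{equation}
In particular $f_j\in L^2(\R)$.

Let $\xi=\sum w_jf_j$ be the element of least $L^2$ norm in the convex hull of $f_1,\dots,f_J$, and put $u=\sum w_ju_j$. This function takes the required values. Minkowski's inequality and the substitution $\tau=2^s$ give
\begin{equation}\label{mink}
E_G(u)\le(\ln2)\,\|\xi\|_2^2 .
\end{equation}
The minimality of $\xi$ implies $\|\xi\|_2^2\le\int\xi f_j$ for every $j$.

Now let $t\in[j,j+1]$. By \eqref{profile} we have $f_j(s)\le C\sqrt{\kappa_j}\,\mu_j(s-t)$, where $\mu_j(s)=2^{-\alpha(|s|-h_j)^+/2}$. As $h_j\geq 1$, we have $\|\mu_j\|_1\le Ch_j$. The second inequality in \eqref{max} therefore yields
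\[
\frac{\|\xi\|_2^2}{\sqrt{\kappa_j}\,h_j}\le C\,\xi^*(t)\qquad(j\le t\le j+1).
\]
Square this, integrate over $[j,j+1]$ and sum over $j$. The first inequality in \eqref{max} gives
\[
\|\xi\|_2^4\,S_J\le C\|\xi^*\|_2^2\le C\|\xi\|_2^2 .
\]
Hence $\|\xi\|_2^2\le C/S_J$, and \eqref{mink} completes the proof.
\end{proof}

\subsection{Determination of the type}

\begin{corollary}\label{level}
Let $\lambda$ assign non-negative integers to the vertices of a plane graph $G$. Suppose that $\lambda$ vanishes somewhere, tends to infinity, and changes by at most one along each edge. Let $N(n)$ be the number of edges having an endpoint with $\lambda<n$, and $M(n)$ the number of those along which $\lambda$ changes. If \eqref{egc} holds, then $X_G$ is parabolic.
\end{corollary}

\begin{proof}
Extended linearly, $\lambda$ is a $1$-Lipschitz height function, and $M(n)$, $N(n)$ agree with the quantities in Definition \ref{height}. By \eqref{dyadic} we have $S_J\to\infty$. The set $\{\lambda\le1\}$ contains an edge, so Theorem \ref{est} and Lemma \ref{par} apply.
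\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda=d(o,\cdot)$ on the core. On each branch let $\lambda$ be constant, equal to its value at the point of attachment. Branches are finite and each vertex carries finitely many of them, so $\lambda$ tends to infinity. The counting functions of Corollary \ref{level} are those of Definition \ref{count}. Hence $X_T$ is parabolic, and $T$ has a true form by Lemma \ref{reduce}.
\end{proof}

\subsection{Order of growth}

\begin{prop}\label{order}
Let $\lambda$ be a height function on a tree $T$ with $M(r)+N(r)=O(r)$ as $r\to\infty$. Suppose that every $z\in T$ is joined to infinity by a path in $T$ on which $\lambda\ge\lambda(z)$. Then $T$ has a true form $T_f$ with $f$ of finite order.
\end{prop}

\begin{proof}
Here $S_J\ge cJ$, so $X_T$ is parabolic. Identify it with $\C$ in such a way that $0$ and $1$ lie on an arc contained in $\{\lambda\le1\}$. Then $T=T_f$ for a Shabat entire function $f$.

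Suppose that $\lambda(z)\ge2^J$ with $J\geq 1$. Theorem \ref{est} and Lemma \ref{par} give a function $U$ with $D(U)\le C/J$ which equals $1$ on that arc and $0$ on a path from $z$ to infinity. By Teichm\"uller's extremal ring theorem \cite[Chapter 4]{Ahl}, a condenser whose plates are continua containing $\{0,1\}$ and $\{z,\infty\}$ has capacity at least $c/\log(2+|z|)$. So $J\le C\log(2+|z|)$, and therefore $\lambda(z)\le(2+|z|)^C$ on $T$.

For large $r$, \eqref{holder} shows that an edge meeting $\{\lambda\le r\}$ lies in $\{\lambda<2r\}$. There are thus $O(r)$ such edges. It follows that $f^2-1$ has $O(R^C)$ zeros in $|z|\le R$, counted with multiplicity. By Borel's theorem, an entire function whose $a$-points have finite exponent of convergence for two finite values $a$ is of finite order.
\end{proof}

If the core is the kernel, the function $\lambda$ in the proof of Theorem \ref{main} has the path property just used. This gives the following.

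\begin{corollary}\label{tucorder}
If $N(n)=O(n)$ for the kernel of $T$, in particular if $T$ satisfies the TUC, then $T$ is realized by a Shabat entire function of finite order.
\end{corollary}

\section{The Nevanlinna--Wittich criterion revisited}

Let $(X,p)$ be an open simply connected surface spread over the sphere, with all singular values among $q\geq2$ given points. Draw a Jordan curve through these points, and take the dual graph, which has two vertices and $q$ edges. Its preimage under $p$ is the \emph{Speiser graph} $\Gamma$; see \cite[Chapter 7]{GO}.

\begin{theorem}\label{speiser}
If $\Gamma$ carries a function $\lambda$ as in Corollary \ref{level} for which \eqref{egc} holds, then $(X,p)$ is parabolic.
\end{theorem}

\begin{proof}
As Teichm\"uller observed, composing $p$ with a quasiconformal homeomorphism of the sphere does not change the type. So we may assume that the $q$ points are the $q$-th roots of unity, and that the dual graph consists of the rays $\arg w=(2m+1)\pi/q$ from $0$ to $\infty$.

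Each sector between two rays, punctured at its root of unity, is conformally equivalent to $\HH/2\Z$. By symmetry in the bisector, we can let $0$ and $\infty$ correspond to $0$ and $1$. Reflection in a ray shows that the parametrizations it receives from its two sides coincide. Lifting by $p$ identifies $X$ conformally with $X_\Gamma$, and Corollary \ref{level} applies.
\end{proof}

Take for $\lambda$ the distance from a fixed vertex. Since $\Gamma$ is bipartite, $M(n)=N(n)\le q\,s(n)$, where $s(n)$ is the number of vertices in the ball of radius $n$. So $\sum1/s(n)=\infty$ implies parabolicity. Nevanlinna and Wittich count only the vertices on the outer boundary of the ball. In the Speiser graph of a tree every vertex lies on an unbounded face, so the two counts agree. For trees, Theorem \ref{speiser} therefore contains their criterion.

\section{Examples}

We first construct a family of trees whose type can be determined exactly, and deduce Theorem \ref{sharp} and Corollary \ref{comb}. We then show that much faster growth is possible when the branches are balanced.

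\subsection{An energy estimate}

\begin{lemma}\label{blocks}
Let $g:\R\to\R$ be locally Lipschitz, $\alpha\in(0,1]$, and $b=2^{j_0}$ with $j_0\in\Z$. For $j\ge j_0$ put $B_j=\{x:2^j\le b+|x|\le2^{j+2}\}$. Suppose that
\begin{equation}\label{blockhyp}
\int_{B_j}|g'|\le\delta_j,\qquad
|g(x)-g(y)|\le\delta_j\,(2^{-j}|x-y|)^\alpha\quad(x,y\in B_j).
\end{equation}
Then $E(g)\le C\sum_{j\ge j_0}\delta_j^2$, where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
We have $2E(g)=\iint|g(x)-g(y)|^2|x-y|^{-2}\,dx\,dy$. First consider pairs in a common set $B_j$. Those with $|x-y|\ge2^j$ contribute at most $C\delta_j^2$. If $\tau=|x-y|<2^j$, then the segment between $x$ and $y$ lies in $B_j$. Using each bound in \eqref{blockhyp} for one factor $|g(x)-g(y)|$, we see that these pairs contribute at most
\[
2\int_0^{2^j}\delta_j(2^{-j}\tau)^\alpha\cdot\tau\delta_j\,\frac{d\tau}{\tau^2}=\frac{2\delta_j^2}{\alpha}.
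\]

Put $Y_j=\{2^j\le b+|x|<2^{j+1}\}$, so that $Y_j\cup Y_{j+1}\subset B_j$. Up to symmetry, every remaining pair lies in some $Y_i\times Y_j$ with $j\ge i+2$. There $|x-y|\ge2^{j-1}$ and $|g(x)-g(y)|\le C(\delta_i+\dots+\delta_{j-1})$. So $Y_i\times Y_j$ contributes at most
\[
C\,2^{i-j}(j-i)(\delta_i^2+\dots+\delta_{j-1}^2).
\]
In the sum over $i$ and $j$, each $\delta_m^2$ has coefficient at most $C\sum_{l\geq1} l^22^{-l}$.
\end{proof}

\subsection{Twisted trees}

Let $0=t_0<t_1<\cdots$ be a finite or infinite sequence of integers. Put $k(t)=2^i$ for $t_i\le t<t_{i+1}$, where $t_{i+1}=\infty$ if $t_i$ is the last term. Let $h$ be a function on $[0,\infty)$, put $H(t)=t+h(t)$, and assume:
\begin{itemize}
\item[$(H1)$] $H$ is increasing and bi-Lipschitz, $\inf h>0$, and $\sup_ih(t_i)<\infty$;
\item[$(H2)$] $h(s)\asymp h(t)$ for $t\le s\le H(t)$;
\item[$(H3)$] there is a locally Lipschitz function $\phi$ with $\phi\circ H=\phi+1$ and $0\le\phi'\le C/h$.
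\end{itemize}

Let $K$ be the following plane tree with root $o$, on which we write $\rho=1+d(o,\cdot)$. The vertices with $\rho=2^{t_i}$, $i\ge1$, have two children and are called \emph{forks}. All other vertices have one child. At each vertex $v\ne o$, in the corner to the left of the edge arriving from the root, attach an arbitrary finite tree with $\beta(v)\geq0$ edges, where
\begin{equation}\label{size}
1+\beta(v)\asymp2^{h(\log\rho(v))}.
\end{equation}
We call the result $T$ a \emph{twisted tree}. It has $K$ as a core, and we extend $\rho$ to be constant on the branches.

Put $a(r)=2^{H(\log r)}=r\,2^{h(\log r)}$. By $(H1)$,
\begin{equation}\label{incr}
a(n+1)-a(n)\asymp a(n)/n=2^{h(\log n)},\qquad a(n+1)\asymp a(n).
\end{equation}
There are $k(\log n)$ edges of $K$ between $\rho=n$ and $\rho=n+1$. Therefore
\begin{equation}\label{counts}
M(n)\le n\,k(\log n),\qquad N(n)\le Cn\,k(\log n)\,2^{h(\log n)}.
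\end{equation}

\begin{theorem}\label{twist}
A twisted tree has a true form if and only if
\[
\int_0^\infty\frac{dt}{k(t)h(t)^2}=\infty .
\]
\end{theorem}

\begin{proof}
Put $\delta=1/(kh)$. Each of $k$, $h$ and $\delta$ changes by a bounded factor on intervals of bounded length. So if the integral diverges, the EGC holds by \eqref{counts} and Section \ref{series}, and Theorem \ref{main} applies.

Suppose that the integral converges. We shall verify the hypothesis of Lemma \ref{hyp}. Call the intervals $[t_i,t_i+1]$ \emph{transitions}. On them $h\asymp1$. By $(H2)$, if $[t,H(t)]$ meets a transition, then it has bounded length and $h\asymp1$ on it. Otherwise $k$ is constant on it. In both cases
\begin{equation}\label{slow}
\delta(H(t))\asymp\delta(t).
\end{equation}

\emph{Step 1: the faces.} There is one face $F_0$ at the root, and one face between the two children of each fork. Call the root, or the fork, the \emph{base} of the face. Exactly $k(j)$ faces have a base with $\rho\le2^j$.

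Fix a face $F$, let $b=2^{t_i}$ be the value of $\rho$ at its base, and let $c_F(0)$ be the base. No constant below depends on $F$. For $x\le0$ the walk follows a ray of $K$, the \emph{negative ray}, and enters no branch. For $x\ge0$ it follows the \emph{positive ray} and goes around the tree attached at each vertex after the base. If the base is a fork, the negative ray turns left there and right at all later forks, while the positive ray turns right there and left at all later forks. For $F_0$ the negative ray always turns right and the positive ray always turns left.

Write $\rho(x)$ for $\rho(c_F(x))$. Then $\rho(x)=b+|x|$ for $x\le0$. For $n\geq b$ let $x_n$ be the last time at which $\rho=n$. Then $x_b=0$, and \eqref{size} and \eqref{incr} give
\begin{equation}\label{steps}
x_{n+1}-x_n\asymp a(n+1)-a(n)\asymp a(n)/n .
\end{equation}
Since $a(b)\asymp b$ by $(H1)$, summation yields
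\begin{equation}\label{position}
b+x\asymp a(\rho(x))\qquad(x\ge0).
\end{equation}

\emph{Step 2: the angle function.} Define a continuous function $\sigma$ on $K$, with $\sigma(o)=0$, as follows. After a left turn at a fork with $\rho=2^{t_m}$, it increases by $2^{-m}$, linearly in $\log\rho$, while $\log\rho$ runs through $[t_m,t_m+1]$. On all other edges it is constant. Put
\[
\psi(t)=\int_0^t\frac{\phi'(s)}{k(s)}\,ds,\qquad\theta=\sigma-\psi(\log\rho),
\]
and extend $\theta$ to be constant on the branches. In Lemma \ref{hyp} take $\chi(x)=\min\{1,\log(1+|x|)\}$ for $x\le0$.

For $t\ge t_i$ let $\sigma_+(t)$ and $\sigma_-(t)$ be the values of $\sigma$ at $\rho=2^t$ on the positive and negative rays of $F$. If $F=F_0$, add $\min\{1,t\}$ to $\sigma_-(t)$. With $\Theta_\pm=\sigma_\pm-\psi$ we have
\[
g_F(x)=\Theta_\pm(\log\rho(x))\qquad(\pm x\ge0).
\]
If $t$ lies in no transition and $k(t)=2^m$, then
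\[
\sigma_-(t)-\sigma_+(t)=2^{-i}-\sum_{l=i+1}^m2^{-l}=\frac1{k(t)}.
\]
In a transition this difference lies between $0$ and $2/k(t)$. We claim that
\begin{equation}\label{match}
|\Theta_\pm'(t)|\le C\delta(t),\qquad
|\Theta_-(H(t))-\Theta_+(t)|\le C\delta(t)\qquad(t\ge t_i).
\end{equation}
The first bound follows from $(H3)$ and from $h\asymp1$ on transitions. If $[t,H(t)]$ meets no transition, then $\sigma_-$ is constant on it and $\psi(H(t))-\psi(t)=1/k(t)$. In that case $\Theta_-(H(t))=\Theta_+(t)$. Otherwise the interval has bounded length and $\delta(t)\asymp1/k(t)$. The second bound then follows from the first and from $|\Theta_-(t)-\Theta_+(t)|\le2/k(t)$.

\emph{Step 3: the energy.} Let $L\ge1$ be a Lipschitz constant of $H$. We check \eqref{blockhyp} for $g_F$, with $j_0=t_i$, $\alpha=1/L$ and $\delta_j=C\delta(j)$. Let $B_j^+$ and $B_j^-$ be the parts of $B_j$ in $x\ge0$ and $x\le0$.

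By \eqref{position}, on $B_j^+$ the quantity $t=\log\rho(x)$ satisfies $H(t)=j+O(1)$. So $t$ ranges over an interval of bounded length, on which $\delta(t)\asymp\delta(j)$ by \eqref{slow}. Let $R$ be one of the values of $\rho$ on $B_j^+$. Then $\rho\asymp R$ there, and $2^j\asymp a(R)\le CR^L$. The function $\rho$ is $1$-Lipschitz. It increases by one on each interval $[x_n,x_{n+1}]$, and those contained in $B_j^+$ have length $\asymp2^j/R$ by \eqref{steps}. Hence, for $x,y\in B_j^+$,
\[
|\log\rho(x)-\log\rho(y)|
\le C\Bigl(\frac{\min\{1,|x-y|\}}{R}+2^{-j}|x-y|\Bigr)
\le C(2^{-j}|x-y|)^\alpha .
\]
On $B_j^-$ we have $\log\rho(x)=\log(b+|x|)\in[j,j+2]$, and the same final bound is immediate. Moreover $\rho$ is monotone on each part. The first bound in \eqref{match} now gives the estimate for $\int_{B_j}|g_F'|$, and the H\"older estimate for pairs in the same part.

Let $x\in B_j^+$ and $y\in B_j^-$. If $j=t_i$, both parts contain $0$, and we compare $g_F(x)$ and $g_F(y)$ with $g_F(0)$. If $j>t_i$, then $|x-y|\ge2^j$ and $\log\rho(y)=H(\log\rho(x))+O(1)$. The two bounds in \eqref{match} then give $|g_F(x)-g_F(y)|\le C\delta(j)$. This proves \eqref{blockhyp}.

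By Lemma \ref{blocks}, $E(g_F)\le C\sum_{j\ge t_i}\delta(j)^2$. Summing over the faces, we obtain
\[
\sum_FE(g_F)\le C\sum_{j\ge0}k(j)\delta(j)^2\le C\int_0^\infty\frac{dt}{k(t)h(t)^2}<\infty .
\]
By Lemmas \ref{hyp} and \ref{reduce}, $T$ has no true form.
\end{proof}

\subsection{Prescribed growth}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{main} and Section \ref{series} show that (b) implies (a). Suppose that (b) fails. For $j\ge0$ put
\[
\kappa_j=2^{-j}P(2^j)\ge1,\qquad\eta_j=\log\bigl(2Q(2^j)/P(2^j)\bigr)\ge1 .
\]
Then $\kappa_j$ is non-decreasing, and $\sum1/(\kappa_j\eta_j^2)<\infty$ by Section \ref{series}. We turn these data into a twisted tree.

\emph{Step 1: the forks.} Put $k_0=1$. Let $k_j=2k_{j-1}$ if $2k_{j-1}\le\kappa_j$, and $k_j=k_{j-1}$ otherwise. Let $t_i$ be the first index with $k_j=2^i$, if there is one. Then $k(j)=k_j\le\kappa_j$, and $\kappa_j<2k_j$ unless $j$ is one of the $t_i$.

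Put $\eta_j'=1$ if $j$ is one of the $t_i$, and $\eta_j'=\eta_j$ otherwise. Let $\zeta=1/(\sqrt{k_j}\,\eta_j')$ on $[j,j+1)$, and $\zeta=0$ on $(-\infty,0)$. Then
\[
\|\zeta\|_2^2\le\sum_i2^{-i}+2\sum_j\frac1{\kappa_j\eta_j^2}<\infty .
\]

\emph{Step 2: a Lipschitz minorant.} The function $w(t)=\min_{j\ge0}(\eta_j'+|t-j|)$ is $1$-Lipschitz, with $w\ge1$ and $w(t_i)=1$. We claim that
\begin{equation}\label{wint}
\int_0^\infty\frac{dt}{k(t)w(t)^2}<\infty .
\end{equation}
For $t_i\le t<t_{i+1}$ the minimum is attained at some $j\in[t_i,t_{i+1}]$. The points $t$ for which it is attained at an endpoint contribute at most $2\cdot2^{-i}$ to the integral.

Suppose instead that $t_i<j<t_{i+1}$. Comparison with the index $t_i$ gives $\eta_j\le1+j-t_i$. So the integers $m\in(j-\eta_j,j]$, of which there are at least $\eta_j$, all lie in $[t_i,j]$. For those with $m>t_i$ we have $\kappa_j<2^{i+1}\le2\kappa_m$ and $Q(2^m)\le Q(2^j)$, whence
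\[
\eta_m'=\eta_m\le\eta_j+(j-m)+1\le3\eta_j .
\]
For $m=t_i$ the bound $\eta'_m\le3\eta_j$ is trivial. The intervals $[m,m+1)$ lie in $[t-w(t),t+w(t)]$, and the integral of $\zeta$ over their union is at least $2^{-i/2}/3$. Therefore
\[
\frac1{\sqrt{k(t)}\,w(t)}\le6\,\zeta^*(t),
\]
and \eqref{wint} follows from \eqref{max}.

\emph{Step 3: the tree.} Let $\phi(t)=\int_0^t2\,ds/w(s)$. This tends to infinity because $w(s)\le1+s$. Define $H=\phi^{-1}(\phi+1)$ and $h(t)=H(t)-t$. Since $|(\ln w)'|\le\phi'/2$, we have $1/2\le w(s)/w(t)\le2$ for $t\le s\le H(t)$. Consequently
\[
\frac{w}{4}\le h\le w,\qquad H'=\frac{w\circ H}{w}\in\Bigl[\frac12,2\Bigr],\qquad\phi'\le\frac2h,
\]
and $(H1)$--$(H3)$ hold. By \eqref{wint} and Theorem \ref{twist}, no twisted tree with these data has a true form.

For $2^j\le n<2^{j+1}$ we have $k(\log n)\le\kappa_j\le P(n)/n$ and $h(\log n)\le\eta_j+1$. So \eqref{counts} gives $M(n)\le P(n)$ and $N(n)\le CQ(2^j)\le CQ(n)$.

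Finally, \eqref{size} allows $\beta=0$ at the forks. Attaching paths at the other vertices gives valence at most three. Attaching $\beta(v)$ single edges at each $v$ gives a tree within distance one of $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comb}]
By concavity, replacing $h(t)$ by $h(t+1)$ changes $h$ by a bounded amount and makes it Lipschitz. The right derivative of $H(t)=t+h(t)$ is then non-increasing, with values in some interval $[1,L]$. Take $k\equiv1$. Condition $(H1)$ is clear, and $(H2)$ holds because $h(t)\le h(s)\le Lh(t)$ for $t\le s\le H(t)$.

Let $s_m=H^m(0)$, where $H^m$ is the $m$-th iterate. Put $\phi(t)=t/s_1$ on $[0,s_1]$, and extend $\phi$ by $\phi\circ H=\phi+1$. Almost everywhere on $[0,s_1]$,
\[
\prod_{l=1}^{m}H'(s_l)\le(H^m)'\le\prod_{l=0}^{m-1}H'(s_l),
\]
and the two products differ by a factor of at most $L$. So $\phi'$ varies by a factor of at most $L$ on $[s_m,s_{m+1}]$. Its integral over this interval is one, whence $\phi'\le L/h(s_m)\le L^2/h$ there. Thus $(H3)$ holds, $T$ is a twisted tree, and Theorem \ref{twist} applies.
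\end{proof}

\subsection{Balanced branches}

By Corollary \ref{comb}, branches with $n^\varepsilon$ edges on one side of a semi-infinite path already prevent a true form. Branches of comparable size on the other side restore it, whatever their shapes.

Let $T$ satisfy $(T2)$. It then consists of a finite subtree $T_0$, finitely many rays $v_0v_1\dots$ starting in $T_0$ and otherwise disjoint, and finite trees attached at the vertices $v_n$, $n\ge1$. On each ray let $l_n$ and $r_n$ be the numbers of edges in the trees attached at $v_n$ on the left and on the right.

\begin{prop}\label{balanced}
Suppose that there is $\alpha\in(0,1]$ such that, on each ray,
\[
1+l_n\asymp1+r_n,\qquad 1+l_n\le C(n+l_1+\dots+l_n)^{1-\alpha}.
\]
Then $T$ is realized by a Shabat entire function of finite order. This applies in particular if $1+l_n\asymp1+r_n\asymp n^{p-1}$ for some $p\ge1$.
\end{prop}

\begin{proof}
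Put $\lambda=0$ on $T_0$ and $\lambda(v_n)=n+l_1+\dots+l_n$. Let $\lambda$ be linear on the edges of the rays and constant on the attached trees. Then $M(r)+N(r)=O(r)$. Also $\lambda(v_n)\le2\lambda(v_{n-1})$ for large $n$, so $\lambda_r$ has slope at most $Cr^{1-\alpha}$ for $r\geq1$.

In a boundary walk, each passage along $v_{n-1}v_n$ is adjacent in time to the tour of the tree attached at $v_n$ on that side. The two together take time $\asymp1+l_n$, during which $\lambda$ changes by $1+l_n$. A time interval of length $\tau$ contains at most two incomplete pieces of this kind. Hence the change of $\lambda_r$ over it is at most
\[
\min\bigl\{r,\ C\tau+Cr^{1-\alpha}\min\{1,\tau\}\bigr\}\le Cr^{1-\alpha}\tau^\alpha .
\]
So $\lambda$ is a height function. It does not decrease outwards along the rays, and Proposition \ref{order} applies.
\end{proof}

\end{document}
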